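\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\eqidx}{\textnormal{\textsc{eq-idx}}\xspace}
\newcommand{\eqip}{\textnormal{\textsc{eq-ip}}\xspace}
\newcommand{\chain}{\textnormal{\textsc{chain}}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rone}{R^{\to}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Merlin-Arthur Lower Bounds Beyond Online Two-Party Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how long a proof must be before it saves communication or space. Ghosh and Shah (ITCS 2024) showed that an \emph{online} Merlin-Arthur (MA) protocol for Equals-Index can need an exponentially long proof to improve on the cost without Merlin. Their function becomes easy once Merlin may speak to Alice. We prove their bound against \emph{all} MA protocols, for an explicit total function with the same input size $\Theta(pq)$ and the same classical complexity. We also determine the whole tradeoff: for all $p,q$ and $h\le pq$, the best verification cost with an $h$-bit proof is $\Theta(pq/(h+q))$.

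We then give lower bounds for annotated streams that are linear in the \emph{deterministic} space of the problem. The standard method stops at its square root. A product of $O(n)$ binary $n\times n$ matrices with a vector can be streamed deterministically in $O(n)$ space. We show that every scheme for it has total cost $\Omega(n)$, although every two-party cut of the stream has a protocol of cost $\widetilde O(\sqrt n)$. For iterated polynomial evaluation, saving space can require a proof exponentially longer than the deterministic space.

Finally, we give an explicit function on $N$ bits whose online MA complexity is $\Omega(\sqrt{N\log N})$ when Alice's message is a linear sketch. An explicit $\omega(\sqrt N)$ bound without this assumption remains open.
\end{abstract}

\section{Introduction}

Alice and Bob each hold part of an input and want to evaluate a function of the whole with little communication. In the Merlin-Arthur (MA) model of Babai, Frankl, and Simon~\cite{BFS86}, they are assisted by Merlin, who sees everything but may lie. He sends a proof, and they check it with a randomized protocol. In the \emph{online} (OMA) version, only Bob receives the proof, and Alice sends him a single message. This version is the usual source of lower bounds for \emph{annotated streaming}~\cite{CCMT14}, where a Verifier with little memory reads a stream and then a proof. We write $h$ for the proof length and $v$ for the communication or space used in verification.

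\subsection{Motivation and Context}

\mypar{Non-trivial protocols} For many functions, even a short proof reduces the communication. For inner product on $N$ bits, $h$ and $v$ can be traded freely subject to $hv=\widetilde\Theta(N)$~\cite{Kla03,AW09}. Ghosh and Shah~\cite{GS24} studied functions for which short proofs are useless. They call a protocol for $f$ \emph{non-trivial} if $v=o(\Rone(f))$, where $\Rone(f)$ is the private-coin one-way complexity. The \emph{non-trivial complexity} of $f$ is the least $h+v$ of such a protocol.

In their problem $\eqidx_{p,q}$, Alice has $x_1,\dots,x_p\in\{0,1\}^q$, Bob has $(j,y)$, and the question is whether $x_j=y$. They prove that $\Rone=\Theta(p+\log q)$ and that OMA protocols satisfy $(h+q)v=\Omega(pq)$. Their main theorem follows: if $p=\Omega(\log q)$, the non-trivial OMA complexity is $\omega(q)$. This can be exponential in $\Rone$, and as large as $\omega(N/\log N)$ for input size $N$.

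The online restriction is essential here. If Merlin may announce $j$ to both players, what remains is an equality test. So $\eqidx_{p,q}$ has an MA protocol with $h=O(\log p)$ and $v=O(1)$.

\mypar{Annotated streaming} Running $O(h+1)$ copies of a Verifier and trying every proof removes the Prover. This underlies the standard lower bounds, including that of~\cite{GS24}. If the problem has a deterministic streaming algorithm with space $D$, the method cannot prove more than $(h+1)v=\Omega(D)$, or total cost $\Omega(\sqrt D)$. Equals-Index is hard relative to its \emph{randomized} complexity only because fingerprints make that complexity much smaller than $D=\Theta(pq)$.

This suggests three questions.
\begin{itemize}
\item \emph{Does the exponential gap hold for a total function when Merlin speaks to everyone and the players interact freely?}
\item \emph{Can a Prover be useless for an explicit problem on streams of polynomial length, even compared with a deterministic algorithm?}
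\item \emph{Can an explicit function on $N$ bits have OMA complexity $\omega(\sqrt N)$?}
\end{itemize}
We answer the first two positively. We answer the third only for linear protocols.

\subsection{Our Results and Contributions}

Section~\ref{sec:eqip} defines an explicit total function \emph{Equals-Inner-Product}, $\eqip_{p,q}$. It has input size $N=\Theta(pq)$ and contains $\eqidx_{p,q}$ as a subproblem. Its randomized complexity, one-way or two-way, is $\Theta(p)$ with public coins and $\Theta(p+\log q)$ with private coins.

\begin{theorem}\label{thm:main}
For all $p,q\ge1$, every MA protocol for $\eqip_{p,q}$ satisfies
\[(h+q)(v+1)=\Omega(pq).\]
Conversely, for every $0\le h\le pq$ there is an online protocol with a proof of at most $h$ bits and $v=O(pq/(h+q))$.
\end{theorem}

The main theorem of~\cite{GS24} and its two corollaries therefore hold in the unrestricted model.

\begin{corollary}\label{cor:gap}
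If $p=\omega(1)$, every MA protocol for $\eqip_{p,q}$ with $v=o(p)$ has $h=\omega(q)$. In particular, the non-trivial MA complexity is $\omega(q)$ whenever $p=\Omega(\log q)$. For $p=\Theta(\log q)$ this is $\omega(N/\log N)$, which is exponential in the randomized complexity.
\end{corollary}

These bounds allow public coins. For private-coin protocols, a standard derandomization covers the remaining range of $p$, where the non-trivial complexity is as large as possible.

\begin{corollary}\label{cor:priv}
If $p=O(\log q)$, the least total cost of a non-trivial private-coin MA protocol for $\eqip_{p,q}$ is $\Theta(N)$.
\end{corollary}

Our next results concern streams. Let $n$ be a multiple of $10$. In \emph{iterated matrix-vector multiplication}, the stream lists $x_0\in\F_2^n$, then matrices $A_1,\dots,A_k\in\F_2^{n\times n}$ row by row, then $y\in\F_2^n$. The goal is to output $y^{\mathsf T}A_k\cdots A_1x_0$. A scheme is \emph{prescient} if the proof is available before the stream begins.

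\begin{theorem}\label{thm:mat}
Iterated matrix-vector multiplication with $k=n/10$ has a deterministic streaming algorithm with space $O(n)$. Every scheme for it, even a prescient one, has $h+v=\Omega(n)$.
\end{theorem}

Splitting this stream between two players cannot prove the theorem. At any point, the answer is an affine function of the algorithm's $O(n)$-bit state, and the rest of the stream determines the coefficients. Each split thus has an OMA protocol of cost $O(\sqrt n\log n)$~\cite{AW09}.

A point query on a vector of length $n$ costs $\widetilde O(\sqrt n)$ under turnstile updates with polynomially bounded frequencies~\cite{CCMT14}. Updates that combine two coordinates remove this saving entirely.

\begin{corollary}\label{cor:assign}
Suppose a vector $x\in\F_2^n$, initially zero, undergoes $O(n^3)$ updates of the forms $x[i]\gets1$ and $x[i]\gets x[j]+x[l]$, after which one coordinate is queried. Every scheme answering the query has total cost $\Omega(n)$.
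\end{corollary}

In \emph{iterated polynomial evaluation}, the matrices are replaced by polynomials $g_1,\dots,g_k$ of degree less than $k$ over $\F_{2^n}$, each listed from its leading coefficient down. The output is $\langle y,g_k(\cdots g_1(x_0))\rangle$. The stream has $m=\Theta(k^2n)$ bits.

\begin{theorem}\label{thm:poly}
For $k\le2^{n/10}$, iterated polynomial evaluation has a deterministic streaming algorithm with space $O(n)$. Every online scheme with $v\le n/10$ satisfies
\[(h+1)v=\Omega(kn)=\Omega(\sqrt{mn}).\]
\end{theorem}

Hence the proof may have to be $2^{\Omega(n)}$ bits long. Two parties admit no such gap over deterministic cost: Merlin can send Alice's deterministic message, and Alice can fingerprint it with $O(1)$ bits.

Finally, call an OMA protocol \emph{linear} if, for each value of the coins, Alice's message is an $\F_2$-linear function of her input. Merlin and Bob are unrestricted. The standard protocols for Index, Equals-Index, and inner product modulo $2$ can all be taken to be linear.

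\begin{theorem}\label{thm:lin}
There is a polynomial-time computable function on $N$ bits for which every linear OMA protocol has $h+v=\Omega(\sqrt{N\log N})$.
\end{theorem}

\mypar{What remains open} We do not remove linearity from Theorem~\ref{thm:lin}, and we do not obtain non-trivial complexity $\Omega(N)$ against public-coin protocols. Theorems~\ref{thm:mat} and~\ref{thm:poly} pass the square root of the deterministic space, but their bounds on total cost do not pass the square root of the stream length.

\subsection{Related Work}

Klauck~\cite{Kla03} proved the $\Omega(\sqrt N)$ bound for inner product, and Aaronson and Wigderson~\cite{AW09} nearly matched it. Gavinsky~\cite{Gav21} studied why larger explicit bounds are difficult and proposed $\Omega(\sqrt{N\log N})$ as a target. Watson~\cite{Wat26} recently recorded that no explicit $\omega(\sqrt N)$ bound is known. The square-root barrier for depth-three circuits has been passed~\cite{OAI26}; we do not use that work.

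Functions for which short online proofs do not help were found by Chakrabarti, Cormode, Goyal, and Thaler~\cite{CCGT14} and by Thaler~\cite{Tha16}, and then unified in~\cite{GS24}. Their reductions let Merlin supply a claimed value, which the given protocol verifies. The lower bound in Theorem~\ref{thm:main} combines this idea with Klauck's argument. The function $\eqip$ is a coding analogue of the integer inner product of Chattopadhyay, Lovett, and Vinyals~\cite{CLV19}. Our upper bound follows~\cite{AW09}, with multiplication codes in place of polynomials as in Meir~\cite{Mei13} and Rubinstein~\cite{Rub18}.

The counting step behind Theorems~\ref{thm:mat} and~\ref{thm:poly} is related to lower bounds for simultaneous messages~\cite{BGKL03} and to deterministic extraction by functions of bounded independence~\cite{TV00}. We know of no earlier use of it for annotated streams. Theorem~\ref{thm:lin} applies the repeated Cauchy--Schwarz argument of Babai, Nisan, and Szegedy~\cite{BNS92} to the small-bias family of Alon, Goldreich, H{\aa}stad, and Peralta~\cite{AGHP92}.

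\subsection{Technical Overview}

\mypar{Equals-Inner-Product} Equals-Index is easy in the general model because Bob's input has a short pointer to the relevant block. We replace the pointer by $p$ codewords and ask whether a sum of coordinatewise products equals a target. A few random coordinates settle this. On the other hand, the target has only $O(q)$ bits and determines an inner product of length $pq$. Verifying it is therefore as hard as verifying that inner product, up to $O(q)$ bits of proof.

\mypar{Iterated maps} After amplification, the copies of the Verifier together have enough memory to store the current vector. However, no copy sees the state of another. We pack the copies into bundles of $n/10$ bits and show that after $i$ maps, the first $i$ bundles still know little about the vector. In the inductive step, the old bundles have too few states to record the next map. The new bundle may know a great deal, but it can pass on only $n/10$ bits.

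\mypar{Linear protocols} We again bundle the copies, now so that each bundle has a large kernel. One application of Cauchy--Schwarz along that kernel removes the bundle. We can afford $\Omega(\log N)$ applications, which gives the logarithmic gain.

\subsection{Paper Organization}

Sections~\ref{sec:models} and~\ref{sec:prelim} give the models and tools. Section~\ref{sec:eqip} treats Equals-Inner-Product, Section~\ref{sec:stream} annotated streams, and Section~\ref{sec:lin} linear protocols.

\section{Models, Notation, and Terminology}\label{sec:models}

\mypar{Merlin-Arthur communication} In an $(h,v)$-MA protocol, Merlin gives both players a proof $w\in\{0,1\}^h$. They exchange at most $v$ bits, and Bob accepts or rejects. If $f=1$, some proof must be accepted with probability at least $2/3$. If $f=0$, every proof must be accepted with probability at most $1/3$. Coins are hidden from Merlin. Unless stated otherwise, Alice and Bob share them, as in the definition in~\cite{GS24}. The protocol is \emph{online} if only Bob gets the proof and Alice sends one message.

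\mypar{Chain protocols} Players $0,\dots,k+1$ each hold an input. In order, each player but the last sends $v\ge1$ bits to the next, and the last accepts or rejects. Coins and error requirements are as above. The $h$-bit proof goes to the last player in an \emph{online} protocol and to every player in a \emph{prescient} one.

\mypar{Annotated streaming} In a scheme, a Verifier with $v$ bits of memory and free access to a random string reads the stream once and receives an $h$-bit proof. With an honest proof it outputs the answer with probability at least $2/3$. With any proof it outputs a wrong answer, as opposed to rejecting, with probability at most $1/3$. In an \emph{online} scheme the proof follows the stream. In a \emph{prescient} scheme we let the Verifier read it at any time for free. Cutting the stream into segments and passing along the memory turns a scheme into a chain protocol of the same kind and costs; the last player accepts if the output is $1$.

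\mypar{Notation} Logarithms are binary. We write $a\odot b$ for the coordinatewise product. For a linear code $C$, we write $C^{*2}$ for the span of $\{a\odot b:a,b\in C\}$. We identify $\F_{2^n}$ with $\F_2^n$ through a fixed basis.

\section{Preliminaries}\label{sec:prelim}

The first fact follows from the algebraic geometry codes of~\cite{SAKSD01}, in the form stated in~\cite[Section 2.2]{Rub18}, by passing to a subcode.

\begin{fact}[Multiplication codes]\label{fact:code}
There is a fixed finite field $\F$ such that for every $q\ge1$ one can construct, in time polynomial in $q$, a linear code $C_q\subseteq\F^L$ with $L=O(q)$ and these properties. Projection to the first $q$ coordinates is a bijection from $C_q$ to $\F^q$. Every nonzero word of $C_q^{*2}$ has at least $L/10$ nonzero coordinates.
\end{fact}

\begin{fact}[Lindsey's lemma]\label{fact:lindsey}
Let $\chi$ be a nontrivial additive character of $\F$, and let $a,b\in\F^d$ be uniform and independent. For every rectangle $R$, we have $|\E[\mathbf 1_R(a,b)\chi(\langle a,b\rangle)]|\le|\F|^{-d/2}$.
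\end{fact}

We use the usual amplification in the following form, valid in all our models.

\begin{lemma}\label{lem:amp}
Take a protocol for $f$ with proof length $h$, and an input distribution with $\Pr[f=1]\ge1/3$. Let $T_w\in\{0,1\}$ be the majority outcome of $t$ independent runs with proof $w$. For some $t=O(h+1)$:
\begin{enumerate}
\item[(a)] the coins can be fixed so that $\E[(2f-1)\max_wT_w]\ge1/4$;
\item[(b)] the coins and $w$ can be fixed so that $\E[(2f-1)T_w]\ge2^{-h-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chernoff bound, $t=O(h+1)$ runs reduce both errors to $\delta=2^{-h-4}$. Let $T$ be either $\max_wT_w$ or $\sum_wT_w$. Its mean over the coins is at least $1-\delta$ on each $1$-input and at most $2^h\delta$ on each $0$-input. Hence $\E[(2f-1)T]\ge\frac13\cdot\frac{15}{16}-\frac1{16}=\frac14$. Both claims follow by averaging.
\end{proof}

\section{MA Lower Bound for Equals-Inner-Product and its Implications}\label{sec:eqip}

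\subsection{The Equals-Inner-Product Problem}

Let $C=C_q$ and $Z=C^{*2}$. In $\eqip_{p,q}$, Alice holds $a=(a_1,\dots,a_p)\in C^p$. Bob holds $b=(b_1,\dots,b_p)\in C^p$ and $z\in Z$. The output is $1$ exactly when
\[s(a,b):=\sum_{i=1}^pa_i\odot b_i=z.\]
Inputs are given by their coordinates in fixed bases. The function is therefore total and computable in polynomial time, and its input size is $\Theta(pq)$.

Write $\mathrm{Enc}(x)$ for the codeword that begins with $x\in\F^q$. Given an instance of $\eqidx_{p,q}$, put $a_i=\mathrm{Enc}(x_i)$, $b_j=\mathrm{Enc}(1^q)$, $b_i=0$ for $i\ne j$, and $z=\mathrm{Enc}(y)\odot b_j$. Then $s(a,b)=z$ exactly when $x_j=y$. So Equals-Index, and with it Equality on $q$ bits, is a subproblem.

\begin{lemma}\label{lem:lower}
Every $(h,v)$-MA protocol for $\eqip_{p,q}$ has $(h+q)(v+1)=\Omega(pq)$.
\end{lemma}

\begin{proof}
Put $\delta=1/(4\cdot2^h|Z|)$. Since $\log|Z|=O(q)$, the majority of $t=O(h+q)$ runs has error at most $\delta$. Let $P_{w,z}(a,b)$ be the probability that this majority accepts proof $w$ on input $(a,(b,z))$. Fix a nontrivial character $\chi$ and put $\psi(z)=\chi(z[1]+\dots+z[q])$. For every $a,b$,
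\[
\operatorname{Re}\sum_{w,z}P_{w,z}(a,b)\,\psi(s(a,b))\,\overline{\psi(z)}\ \ge\ (1-\delta)-2^h|Z|\delta\ \ge\ \frac12 .
\]
Indeed, the terms with $z=s(a,b)$ are nonnegative, and one of them is at least $1-\delta$. Every other term has absolute value at most $\delta$.

Now average over uniform $a,b$. We have $\psi(s(a,b))=\chi\big(\sum_{i\le p}\sum_{\ell\le q}a_i[\ell]b_i[\ell]\big)$, and the entries appearing here form two uniform vectors in $\F^{pq}$. Each $P_{w,z}$ is an average of sums of at most $2^{t(v+1)}$ indicators of rectangles. By Fact~\ref{fact:lindsey},
\begin{equation}\label{eq:disc}
2^h\,|Z|\,2^{t(v+1)}\,|\F|^{-pq/2}\ \ge\ \frac12 .
\end{equation}
Taking logarithms proves the lemma.
\end{proof}

\begin{lemma}\label{lem:classical}
The randomized complexity of $\eqip_{p,q}$, one-way or two-way, is $\Theta(p)$ with public coins and $\Theta(p+\log q)$ with private coins.
\end{lemma}

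\begin{proof}
The players choose $20$ random coordinates, and Alice sends the values of all the $a_i$ there. Bob compares $s(a,b)$ with $z$ at these coordinates. If the two words differ, they differ in a tenth of all coordinates, so the error is at most $0.9^{20}<1/3$. With private coins Alice also sends the coordinates, using $O(\log q)$ bits. The bound $\Omega(p)$ is Lemma~\ref{lem:lower} with $h=0$. The private-coin bound $\Omega(\log q)$ comes from Equality~\cite{KN97}.
\end{proof}

\begin{lemma}\label{lem:upper}
For every integer $1\le r\le p$, there is an online protocol for $\eqip_{p,q}$ with $h=O(rq)$ and $v=O(p/r)$.
\end{lemma}

\begin{proof}
Split the indices into $\lceil p/r\rceil$ batches of size $r$, padding with zero words. For batch $e$, Alice writes her $r$ codewords as the rows of a matrix and encodes each column with $C_r$. The result $A_e$ has rows in $C$, columns in $C_r$, and $O(rq)$ entries. Bob forms $B_e$ in the same way. The matrix $M=\sum_eA_e\odot B_e$ has rows in $C^{*2}$ and columns in $C_r^{*2}$. Its first $r$ rows sum to $s(a,b)$.

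Merlin sends a matrix $M'$, claimed to be $M$. Bob checks that its rows and columns lie in these codes and that its first $r$ rows sum to $z$. At each of $200$ random positions, Alice sends the entries of all the $A_e$. Bob computes the entry of $M$ there and compares it with $M'$.

An honest proof always passes. If $s(a,b)\ne z$ and the first checks pass, then $M'\ne M$. Their difference has a nonzero row, so a tenth of its columns are nonzero. Each of those is nonzero in a tenth of its entries. Bob therefore accepts with probability at most $0.99^{200}<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. Let $c\ge1$ be such that the proof in Lemma~\ref{lem:upper} has at most $crq$ bits. If $h<cq$, use Lemma~\ref{lem:classical}. Otherwise use Lemma~\ref{lem:upper} with $r=\lfloor h/(cq)\rfloor$.
\end{proof}

\subsection{Implications for Non-Trivial Complexity}

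\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $v+1=o(p)$, Lemma~\ref{lem:lower} gives $h+q=\omega(q)$. The remaining claims follow from Lemma~\ref{lem:classical} and $N=\Theta(pq)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:priv}]
For the upper bound, Merlin announces Alice's input and she confirms it with one bit.

For the lower bound we use the standard simulation of private coins~\cite{KN97}. Given a proof, the probability of a transcript, including the output, is a factor known to Alice times a factor known to Bob. Let Alice send her at most $2^{v+1}$ factors to precision $2^{-v-5}$. Bob then knows the acceptance probability to within $1/16$, and he accepts if his estimate exceeds $1/2$. This protocol makes no errors and uses $v'=2^{O(v+1)}$ bits.

Without errors, the derivation of \eqref{eq:disc} works with $t=1$. It gives $h+v'+O(q)=\Omega(pq)$. Also, the $2^q$ one-inputs of Equality need distinct monochromatic rectangles, so $h+v'+1\ge q$. Together these give $h+v'=\Omega(pq)$. When $p=O(\log q)$, a non-trivial protocol has $v=o(\log q)$. Then $v'=q^{o(1)}$, and $h=\Omega(pq)$.
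\end{proof}

\section{Annotated Streaming Lower Bounds from Many Players}\label{sec:stream}

Throughout this section, $n\ge30$ is a multiple of $10$ and $X=\F_2^n$.

\subsection{The Chain Problem}

\begin{definition}
A distribution $\cG$ on maps $g:X\to X$ is \emph{$(k,\lambda)$-independent} if the following holds. For every set $U$ of fewer than $k$ points, there is a set $\overline U$ of at most $\lambda$ points such that, for each $x\notin\overline U$, the value $g(x)$ is uniform and independent of $g|_U$.
\end{definition}

A uniform linear map is $(k,2^k)$-independent, with $\overline U$ the span of $U$. A uniform polynomial of degree less than $k\le2^n$ over $\F_{2^n}$ is $(k,k)$-independent, with $\overline U=U$.

Fix $k\le2^{n/10}$ and a $(k,2^{n/10})$-independent distribution $\cG$. In $\chain_{\cG,k}$, player $0$ holds $x_0\in X$, player $i$ holds $g_i$ for $1\le i\le k$, and player $k+1$ holds $y\in X$. With $x_i=g_i(x_{i-1})$, the output is $f=\langle y,x_k\rangle$. We draw all inputs independently, with $x_0$ and $y$ uniform and $g_i\sim\cG$.

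The first lemma says that a random map cannot send a spread-out measure into any member of a limited family of small sets.

\begin{lemma}\label{lem:sampler}
Let $\mu$ be a measure on $X$ with total mass at most $1$ and point masses at most $2^{-n/2}$. Let $\mathcal S$ be a family of at most $2^{kn/10}$ subsets of $X$, each of size at most $2^{3n/5}$. Then
\[\E_{g\sim\cG}\ \max_{S\in\mathcal S}\ \mu(g^{-1}(S))\le2\cdot2^{-3n/10}.\]
\end{lemma}

\begin{proof}
Fix $S\in\mathcal S$ and put
\[W_j=\E_g\big[\mu(g^{-1}(S))^j\big]=\sum_{u_1,\dots,u_j\in X}\mu(u_1)\cdots\mu(u_j)\,\Pr[g(u_1),\dots,g(u_j)\in S].\]
Let $j<k$, fix $U=\{u_1,\dots,u_j\}$, and add one more point $u$. The points $u\in\overline U$ have total mass at most $2^{n/10-n/2}=2^{-2n/5}$. For any other $u$, the event $g(u)\in S$ is independent of the earlier events and has probability at most $2^{-2n/5}$. Hence $W_{j+1}\le2\cdot2^{-2n/5}W_j$, and $W_k\le(2\cdot2^{-2n/5})^k$. By Jensen's inequality,
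\[\E_g\max_S\mu(g^{-1}(S))\le\Big(\sum_S\E_g\big[\mu(g^{-1}(S))^k\big]\Big)^{1/k}\le2^{n/10}\cdot2\cdot2^{-2n/5}.\qedhere\]
\end{proof}

\subsection{Protocols Run in Parallel}

Let $\Pi_1,\dots,\Pi_k$ be deterministic chain protocols without Merlin, each with messages of $n/10$ bits. They run on the same input and do not see each other's messages. Let $M_i^j$ be the message sent by player $i$ in $\Pi_j$, and put
\[Q_i=(M_i^1,\dots,M_i^i).\]
Thus $Q_0$ is empty, and $Q_k$ contains every message received by the last player. Define
\[\eps_i=\max_{\cL}\ \Pr[x_i\in\cL(Q_i)],\]
where $\cL$ ranges over maps that assign to each value of $Q_i$ a list of at most $2^{n/2}$ points.

Given $Q_i=\sigma$, call $x$ \emph{heavy} if $\Pr[x_i=x\mid Q_i=\sigma]>2^{-n/2}$. The heavy points form an allowed list, so $x_i$ is heavy with probability at most $\eps_i$. Let $\mu_{i,\sigma}$ be the conditional distribution of $x_i$ with the heavy points deleted, without renormalizing.

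\begin{lemma}\label{lem:step}
For $1\le i\le k$, we have $\eps_i\le\eps_{i-1}+2\cdot2^{-3n/10}$.
\end{lemma}

\begin{proof}
Fix $\cL$. For each possible value $\tau$ of $(M_i^1,\dots,M_i^{i-1})$, let
\[S_\tau=\bigcup_{M\in\{0,1\}^{n/10}}\cL(\tau,M).\]
There are at most $2^{kn/10}$ such sets, each of size at most $2^{n/10+n/2}=2^{3n/5}$.

The actual value of $\tau$ is a function $\tau(Q_{i-1},g_i)$. Whatever $\Pi_i$ sends, the event $x_i\in\cL(Q_i)$ implies $g_i(x_{i-1})\in S_{\tau(Q_{i-1},g_i)}$. The map $g_i$ is independent of $(Q_{i-1},x_{i-1})$. So for every $\sigma$,
\[
\Pr[x_{i-1}\text{ is not heavy and }x_i\in\cL(Q_i)\mid Q_{i-1}=\sigma]\ \le\ \E_g\ \mu_{i-1,\sigma}\big(g^{-1}(S_{\tau(\sigma,g)})\big).
\]
The right side is at most $2\cdot2^{-3n/10}$ by Lemma~\ref{lem:sampler}. Adding the probability that $x_{i-1}$ is heavy finishes the proof.
\end{proof}

\begin{lemma}\label{lem:bias}
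Every function $T(Q_k,y)$ with values in $[0,1]$ satisfies $|\E[(2f-1)T]|\le4\cdot2^{-n/5}$.
\end{lemma}

\begin{proof}
Since $\eps_0=2^{-n/2}$ and $k\le2^{n/10}$, Lemma~\ref{lem:step} gives $\eps_k\le3\cdot2^{-n/5}$. This bounds the contribution of heavy $x_k$. The vector $y$ is independent of $(Q_k,x_k)$. Given $Q_k=\sigma$, the other points therefore contribute at most
\[
\E_y\Big|\sum_x\mu_{k,\sigma}(x)(-1)^{\langle y,x\rangle}\Big|\le\Big(\sum_x\mu_{k,\sigma}(x)^2\Big)^{1/2}\le2^{-n/4},
\]
by Cauchy--Schwarz and Parseval's identity.
\end{proof}

\begin{lemma}\label{lem:chain}
Consider an $(h,v)$-protocol for $\chain_{\cG,k}$ with $v\le n/10$. If it is online, then $(h+1)v=\Omega(kn)$. If it is prescient, then $(h+1)v=\Omega(kn)$ or $h\ge n/5-4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bias} with $T\equiv1$ shows that $\Pr[f=1]\ge1/3$. Take $t=O(h+1)$ from Lemma~\ref{lem:amp}. If $t>k\lfloor n/(10v)\rfloor$, then $tv>kn/20$ and we are done. Otherwise, the $t$ runs can be packed into $k$ bundles, each with messages of at most $n/10$ bits. We take these bundles as $\Pi_1,\dots,\Pi_k$.

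In the online case, fix the coins as in Lemma~\ref{lem:amp}(a). The messages do not depend on the proof, so $\max_wT_w$ is a function of $(Q_k,y)$. Lemma~\ref{lem:bias} gives $1/4\le4\cdot2^{-n/5}$, which is false.

In the prescient case, fix the coins and the proof as in Lemma~\ref{lem:amp}(b). Then $T_w$ is a function of $(Q_k,y)$, so $2^{-h-2}\le4\cdot2^{-n/5}$. This says that $h\ge n/5-4$.
\end{proof}

\subsection{Implications for Streams}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
The algorithm keeps the current vector and builds the next one as the rows arrive. For the lower bound, apply Lemma~\ref{lem:chain} to uniform linear maps with $k=n/10$. It gives $v>n/10$, or $(h+1)v=\Omega(n^2)$, or $h\ge n/5-4$. In each case $h+v=\Omega(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:assign}]
Let $n'$ be the largest multiple of $10$ with $2n'+1\le n$. Use two blocks of $n'$ coordinates and one output coordinate. Player $0$ writes $x_0$ into the first block. Each player $i$ clears the other block, using $x[j]\gets x[j]+x[j]$, and accumulates $A_ix_{i-1}$ there with $O(n^2)$ updates. The blocks then exchange roles. The last player accumulates $\langle y,x_k\rangle$ in the output coordinate and queries it. Each player's updates depend only on that player's input, so Lemma~\ref{lem:chain} applies in dimension $n'$ with $k=n'/10$.
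\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Horner's rule evaluates each polynomial in $O(n)$ space as its coefficients arrive. The lower bound is Lemma~\ref{lem:chain} for uniform polynomials of degree less than $k$.
\end{proof}

\section{OMA Lower Bound for Linear Protocols}\label{sec:lin}

Alice holds $x\in\F_2^n$, which we also read as an integer $\bar x\in[0,2^n)$. Bob holds $y=(\alpha,\beta)\in\F_{2^{2n}}^2$, so $N=5n$. Define
\[f(x,y)=\langle\beta,\alpha^{\bar x}\rangle,\qquad F_y(x)=(-1)^{f(x,y)}.\]
Repeated squaring computes $f$ in polynomial time. This is the powering construction of~\cite{AGHP92}. For every nonempty $S\subseteq\F_2^n$ and uniform $y$,
\begin{equation}\label{eq:bias}
\E_y\prod_{x\in S}F_y(x)=\Pr_\alpha\Big[\sum_{x\in S}\alpha^{\bar x}=0\Big]\le2^{-n},
\end{equation}
because a nonzero polynomial of degree less than $2^n$ has fewer than $2^n$ roots.

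\begin{lemma}\label{lem:cs}
Let $K_1,\dots,K_d$ be subspaces of $\F_2^n$, with $d\ge1$. Let $F,\phi_1,\dots,\phi_d:\F_2^n\to[-1,1]$, where $\phi_j$ is invariant under shifts by $K_j$. Then, for independent uniform $x\in\F_2^n$ and $z_j\in K_j$,
\[\Big|\E_xF(x)\prod_j\phi_j(x)\Big|^{2^d}\le\E_{x,z_1,\dots,z_d}\ \prod_{I\subseteq\{1,\dots,d\}}F\Big(x+\sum_{j\in I}z_j\Big).\]
\end{lemma}

\begin{proof}
Put $G=F\prod_{j<d}\phi_j$. By invariance and Cauchy--Schwarz,
\[\big|\E_x\phi_d(x)G(x)\big|^2=\Big|\E_x\phi_d(x)\E_{z_d}G(x+z_d)\Big|^2\le\E_{z_d}\E_xG(x)G(x+z_d).\]
This proves the case $d=1$. For $d>1$, raise both sides to the power $2^{d-1}$ and apply Jensen's inequality. For each $z_d$, use induction on the functions $F(x)F(x+z_d)$ and $\phi_j(x)\phi_j(x+z_d)$, which have the required invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
We may assume that $n$ is large, $1\le v\le n/4$, and $h\le n^{3/4}$. Take $x$ and $y$ uniform. By \eqref{eq:bias}, $\Pr[f=1]\ge1/3$. Fix the coins and the proof as in Lemma~\ref{lem:amp}(b), with $t=O(h+1)$.

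In run $r$, Alice sends $L_rx$ for a fixed linear map $L_r:\F_2^n\to\F_2^v$, and Bob's decision depends only on $(y,L_rx)$. The majority is a sum of at most $2^t$ indicators, one for each accepting pattern of decisions. For some pattern, the indicator $J(x,y)$ therefore satisfies
\[\big|\E_{x,y}F_y(x)J(x,y)\big|\ge2^{-(h+t+2)}.\]

Divide the runs into $d\le4tv/n+1$ bundles of at most $\lfloor n/(2v)\rfloor$ runs each. The common kernel $K_j$ of the maps in bundle $j$ has dimension at least $n/2$ and does not depend on $y$. For each $y$, the function $J(\cdot,y)$ is a product of $d$ indicators, the $j$th of which is invariant under $K_j$.

Apply Lemma~\ref{lem:cs} and average over $y$. The vectors $z_1,\dots,z_d$ are linearly dependent with probability at most $\sum_{j\le d}2^{j-1-n/2}\le2^{d-n/2}$. When they are independent, the $2^d$ points in the product are distinct and \eqref{eq:bias} applies. By Jensen's inequality,
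\[2^{-(h+t+2)2^d}\le2^{-n}+2^{d-n/2}.\]
So either $d>n/4$ or $(h+t+2)2^d\ge n/4-1$. Since $h+t=O(n^{3/4})$, both cases give $d=\Omega(\log n)$. Thus $(h+1)v=\Omega(n\log n)$, and $h+v=\Omega(\sqrt{N\log N})$.
\end{proof}

\end{document}
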